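\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\newcommand{\bA}{{\mathbb A}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\Exc}{\operatorname{Exc}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\tr}{\operatorname{tr}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{Mthm}{Main Theorem}

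\begin{document}

\title[Minimal log discrepancy $n-1$]
{Cyclic blow-ups and singularities of minimal log discrepancy $n-1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an $n$-dimensional singularity is compound Du Val if
its minimal log discrepancy equals $n-1$ and is computed by a cyclic
blow-up, for instance by the weighted blow-up of an isolated
quasi-homogeneous singularity. No bound on the embedding dimension
is assumed. These blow-ups have an $ADE$ classification, which
extends the Kobayashi--Ochiai characterization of quadrics.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

\footnotetext[1]
{2020 Mathematics Subject Classification. Primary: 14B05.
Secondary: 14E30, 14J45.}

Let $P\in X$ be the germ of a normal $\Q$-Gorenstein complex variety
of dimension $n$. V.V. Shokurov conjectured that its {\em minimal log
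discrepancy} $a(P;X)$ is at most $n$, and that the largest value
characterizes smooth points~\cite{Sh}. This was proved through
inversion of adjunction for non-degenerate hypersurfaces by
Ambro~\cite{Am03}, and then for all local complete
intersections~\cite{EMY,EM}. Recent preprints give the bound
$a(P;X)\le n$ in general~\cite{La}, as well as precise inversion of
adjunction for dlt pairs~\cite{PIA}. We do not use these two results.

The next value, $n-1$, is expected to characterize {\em compound
Du Val} points, that is, hypersurface singularities with a Du Val
surface section. This is known if $n\le 3$~\cite{Re,Kaw,Ma,Am99}, or
if $X$ is a local complete intersection~\cite{EM,dFD,IR}. The
difficulty in general is to bound the embedding dimension. We do so
when $a(P;X)$ is computed by a {\em cyclic blow-up}. This is an
extraction of one divisor $E$, which is a local complete intersection
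where $E$ is Cartier, and a cyclic quotient of a smooth pair elsewhere
(Definition~\ref{cyclic}). The answer involves the Du Val equations
$g$, weighted so that the degree $h$ is the Coxeter number:
$$
\begin{array}{l|l|l|l|l}
 & g & \text{weights} & h & \text{signature}\\ \hline
A_{a+b-1} & x_1x_2+x_3^{a+b} & (a,b,1) & a+b & (a,b)\\
D_{m+2} & x_1^2+x_2^2x_3+x_3^{m+1} & (m+1,m,2) & 2m+2 & (2,2,m)\\
E_6 & x_1^2+x_2^3+x_3^4 & (6,4,3) & 12 & (2,3,3)\\
E_7 & x_1^2+x_2^3+x_2x_3^3 & (9,6,4) & 18 & (2,3,4)\\
E_8 & x_1^2+x_2^3+x_3^5 & (15,10,6) & 30 & (2,3,5)
\end{array}
$$
Here $a,b\ge 1$ and $m\ge 2$.

\begin{Mthm}
Let $P\in X$ be the germ of a normal $\Q$-Gorenstein variety of
dimension $n\ge 3$. The following are equivalent:
\begin{itemize}
\item[(i)] $a(P;X)=n-1$, and this value is attained by the
exceptional divisor $E$ of a cyclic blow-up of $P$.
\item[(ii)] $\widehat{\cO}_{X,P}\simeq
\bC[[x_1,x_2,x_3,z_1,\ldots,z_{n-2}]]/(f)$, and for some row of the
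table, with the $z_i$ given weight $1$, the initial form $G$ of $f$
satisfies $G(x,0)=g(x)$.
\end{itemize}
In particular, (i) implies that $P\in X$ is compound Du Val. Every
blow-up as in (i) is the weighted blow-up for a presentation as in
(ii). The indices of $E$ at its non-Cartier points are the entries of
the signature which are greater than $1$.
\end{Mthm}

For example, let $X$ be an isolated singularity with a good
$\bC^*$-action, of any embedding dimension. If the grading computes
$a(P;X)=n-1$, then $X$ is a weighted homogeneous hypersurface with the
weights listed above. The theorem does not settle the general
expectation: we do not know how to remove the hypothesis on $E$
(see Remark~\ref{scope}).

If $E$ is Cartier, the theorem comes down to the characterization of
quadrics by Kobayashi--Ochiai and Fujita~\cite{KO,Fu}. Contractions of
high length with respect to a Cartier divisor are studied
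in~\cite{AT}. The idea of extracting bounds on singularities from
Riemann--Roch on an exceptional divisor is due to Kawakita~\cite{Ka}.
Rational curves were applied to minimal log discrepancies of isolated
cone singularities by Li and Zhou~\cite{LZ}.

The proof has three steps. Minimality of $E$ forces its non-Cartier
points to be isolated and of one fixed shape (Lemma~\ref{local}).
Riemann--Roch then shows that their indices $m_i$ satisfy
$\sum(1-1/m_i)<2$, and that there are at least $n-2$ independent
functions of order one along $E$ (Proposition~\ref{RR}). The main
point is that $n-2$ of them cut $E$ in an integral curve
(Proposition~\ref{ladder}). This is a ladder in the sense of
Fujita~\cite{Fu}, but the usual constructions need a Cartier
polarization. We use bend and break if there are one or two
non-Cartier points, and congruences for degrees if there are three.

\section{Preliminary}

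We work over $\bC$, with the terminology of~\cite{KM}. If $E$ is a
prime divisor on a normal birational model $\mu\colon Y\to X$, its
{\em log discrepancy} is $a(E;X)=1+\mult_E(K_Y-\mu^*K_X)$. The number
$a(P;X)$ is the infimum of $a(E;X)$ over the divisors with center $P$.
We shrink $X$ around $P$ when needed, and we set
$$
d=n-1\ge 2.
$$

\begin{defn}\label{cyclic}
A projective birational morphism $\mu\colon Y\to X$ is a
{\em cyclic blow-up} of $P$ if the following hold:
\begin{itemize}
\item[a)] $Y$ is log terminal, $E=\Exc(\mu)=\mu^{-1}(P)$ is a
$\Q$-Cartier prime divisor, and $-E$ is $\mu$-ample.
\item[b)] $Y$ is a local complete intersection at the points of $E$
where $E$ is Cartier.
\item[c)] At every other point of $E$, the pair $(Y,E)$ is \'etale
locally the quotient of $(\bA^n,(y_0=0))$ by a cyclic action of type
$\frac1m(1,b_1,\ldots,b_d)$, with $m>1$ and
$\gcd(b_1,\ldots,b_d,m)=1$.
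\end{itemize}
\end{defn}

We do not assume that $E$ is normal, or that the points in c) are
isolated. If $P\in X$ is an isolated singularity with an effective
good $\bC^*$-action, the weighted blow-up
$((X\setminus P)\times\bA^1)/\bC^*\to X$ is cyclic. So is every
extremal contraction of a divisor on a smooth variety to a point.

We need the following form of bend and break.

\begin{lem}\label{curves}
Let $T$ be a uniruled projective variety with local complete
intersection singularities, and let $x\in T$ be a smooth point. There
exist a rational curve $\ell$ and a closed irreducible subset
$D\ni x$ such that $\dim D\ge -K_T\cdot\ell-1$, and $D$ is a union of
irreducible curves through $x$, numerically equivalent to $\ell$.
\end{lem}

\begin{proof}
Choose a rational curve $\ell$ through $x$ of least degree with
respect to an ample divisor. By \cite[II.1.3]{Ko}, the space
$\Hom(\bP^1,T)$ has dimension at least $-K_T\cdot\ell+\dim T$ at the
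normalization of $\ell$. The condition $0\mapsto x$ is given by
$\dim T$ equations. Hence $\ell$ lies in an irreducible family of
curves through $x$, of dimension at least $-K_T\cdot\ell-2$. By
minimality, all limit cycles of this family are irreducible and
reduced. So its members and their limits fill a closed irreducible set
$D$. Only finitely many of them pass through a given point other than
$x$ \cite[II.5]{Ko}, which gives the bound.
\end{proof}

The next parity statement is needed only for the signature $(2,2,m)$
with $m$ odd. Let $A=\bC[[y_1,\ldots,y_d]]$, with the involution
$\sigma(y)=-y$. We call $z\in A$ {\em odd} if $\sigma z=-z$.

\begin{lem}\label{parity}
Let $V\subset\Spec A$ be a reduced complete intersection of $k$ odd
elements. Write $V=W_1\cup W_2$, where $W_1$ and $W_2$ are
$\sigma$-stable unions of components, with no component in common.
Assume that the ideal $I\subset\cO_V$ of $W_1$ contains an odd element
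$z$ which generates it outside a subset of codimension two in $V$.
Then the multiplicity of $W_2$ is even.
\end{lem}

\begin{proof}
For a finitely generated $\sigma$-equivariant $A$-module $\cG$, set
$$
\tau(\cG)=\sum_i(-1)^i\tr(\sigma\,|\,\Tor^A_i(\cG,\bC)).
$$
This integer is additive, and changes sign under a twist by the sign
character. Let $\cG=A/J$ have codimension $c$, and let
$Q(t)/(1-t)^{d-c}$ be the Hilbert series of its tangent cone. By the
spectral sequence of the filtered Koszul complex, $\tau$ can be
computed on the tangent cone. Thus
$$
\tau(A/J)=2^cQ(-1),\qquad Q(-1)\equiv Q(1)=\mult(A/J)\pmod 2.
$$
Every $\cG$ has a filtration by twists of such modules. Therefore
$2^c$ divides $\tau(\cG)$ whenever $\cG$ has codimension at least $c$.

Dualizing an equivariant free resolution of $\cO_{W_2}$, we obtain
$$
\tau(\cO_{W_2})=\sum_{i\ge k}(-1)^i\tau(\Ext^i_A(\cO_{W_2},A)).
$$
Since $W_2$ is reduced and of pure codimension $k$, the modules with
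$i>k$ have codimension at least $i+1\ge k+2$. The Koszul complex of $V$
identifies the module with $i=k$ with
$\Hom(\cO_{W_2},\cO_V)=I$, twisted $k$ times by the sign. Hence
$\tau(\cO_{W_2})\equiv\tau(I)$ modulo $2^{k+2}$.

On the other hand, $z\cO_V$ is $\cO_{W_2}$ twisted once by the sign,
and $I/z\cO_V$ has codimension at least $k+2$. So
$\tau(I)\equiv-\tau(\cO_{W_2})$ modulo $2^{k+2}$. It follows that
$2^{k+1}$ divides $\tau(\cO_{W_2})=2^kQ(-1)$.
\end{proof}

\section{The exceptional divisor}

In this section and the next, $\mu\colon Y\to X$ is a cyclic blow-up
such that $a(E;X)=a(P;X)=d$. Thus $K_Y=\mu^*K_X+(d-1)E$.

\begin{lem}\label{local}
The divisor $E$ is Cartier outside finitely many points
$p_1,\ldots,p_N$. At $p_i$, the action has type
$\frac1{m_i}(1,-1,\ldots,-1)$.
\end{lem}

\begin{proof}
Consider a point of type $\frac1m(1,b_1,\ldots,b_d)$, with
$0\le b_j\le m-1$. The primitive vector $\frac1m(1,b_1,\ldots,b_d)$
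defines a toric divisor $E'$, along which $E$ has order $1/m$. Its
center on $X$ is $P$, so
$$
d\le a(E';X)=\frac{1+\sum_j b_j}{m}+\frac{d-1}{m}.
$$
This means $\sum_j b_j\ge d(m-1)$, that is, $b_j=m-1$ for all $j$.
Such an action is free outside the origin.
\end{proof}

We regard $E$ as an integral projective variety of dimension $d$, with
the ample $\Q$-Cartier class $L=-E|_E$. For $j\in\Z$, set
$$
\cO_E(j)=\cO_Y(-jE)/\cO_Y(-(j+1)E).
$$
Away from the $p_i$, the variety $E$ is a local complete intersection,
and these sheaves are the powers of a line bundle. At $p_i$, it is the
quotient of $\bA^d$ by the scalar action of the $m_i$-th roots of
unity. We call this $\bA^d$ the {\em local cover}. The sections of
$\cO_E(j)$ at $p_i$ are the functions on the local cover all of whose
terms have degree $j$ modulo $m_i$. In particular, every $\cO_E(j)$ is
Cohen--Macaulay, and the zero divisor of a section of $\cO_E(1)$
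contains all the $p_i$.

Let $\fa_j=\mu_*\cO_Y(-jE)$ and
$R=\bigoplus_{j\ge0}\fa_j/\fa_{j+1}$. Since $-E$ is ample, $R$ is a
finitely generated graded domain with $\Proj R=E$. We call the
elements of $R_1$ {\em linear forms}.

\begin{lem}\label{ring}
We have $\omega_E\simeq\cO_E(-d)$, $R_j=H^0(\cO_E(j))$, and
$H^i(\cO_E(j))=0$ for $i>0$ and $j>-d$. The ring $R$ is
Cohen--Macaulay, with canonical module $R(-d)$.
\end{lem}

\begin{proof}
The divisor $K_Y-(d-1)E$ is Cartier. Away from the $p_i$ this follows
from Definition~\ref{cyclic}.b), and at $p_i$ from the invariance of
the form $y_0^{d-1}dy_0\wedge\cdots\wedge dy_d$. It is numerically
trivial over $X$, and $-K_Y$ is $\mu$-ample, so it is linearly trivial
by the base point free theorem. Adjunction gives
$\omega_E\simeq\cO_E(-d)$ away from the $p_i$. This extends to $E$,
since both sheaves are Cohen--Macaulay.

If $j>-d$, then $-jE-K_Y$ is $\mu$-nef and $\mu$-big. By
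Kawamata--Viehweg vanishing, $R^i\mu_*\cO_Y(-jE)=0$ for $i>0$. This
gives the claims on $H^0$ and $H^i$. By Serre duality,
$H^i(\cO_E(j))=0$ for $i<d$ and $j<0$. So the groups $H^i(\cO_E(j))$
with $0<i<d$ vanish for all $j$, and the last claim follows.
\end{proof}

Let $\pi\colon T\to E$ be the blow-up of the points $p_i$, with
exceptional divisors $F_i\simeq\bP^{d-1}$, and let $F=\sum F_i$. The
variety $T$ is a local complete intersection. Over an \'etale
neighbourhood of $p_i$, it is modelled on the total space of
$\cO_{\bP^{d-1}}(-m_i)$. The sheaf
$\cO_T(M)=\pi^*\cO_E(1)/\text{torsion}$ is invertible, being the
pullback of $\cO_{\bP^{d-1}}(1)$ in this model. Comparing restrictions
to the $F_i$, we find
\begin{equation}\label{classes}
M\equiv\pi^*L-\sum_i\frac1{m_i}F_i,\qquad K_T\sim-dM-F.
\end{equation}

\begin{prop}\label{RR}
We have $R_1=H^0(T,M)$, and
$$
\dim R_1=d+2-N,\qquad L^d=2-\sum_{i=1}^N\Big(1-\frac1{m_i}\Big).
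$$
In particular $N\le3$. If $N=3$, then $(m_1,m_2,m_3)$ is one of
$(2,2,m)$, $(2,3,3)$, $(2,3,4)$, $(2,3,5)$, up to order.
\end{prop}

\begin{proof}
In the local model at $p_i$, the sheaf $R^q\pi_*\cO_T(jM)$ is given by
$$
\bigoplus_{k\ge0}H^q(\bP^{d-1},\cO(j+km_i)).
$$
Hence $R\pi_*\cO_T(jM)=\cO_E(j)$ for $-d<j\le1$. By Lemma~\ref{ring},
the polynomial $\chi(j)=\chi(T,jM)$ vanishes at $-1,\ldots,-(d-1)$,
while $\chi(0)=1$ and $\chi(1)=\dim R_1$. By duality,
$$
\chi(-d)=\chi(T,K_T+F)=(-1)^d\chi(T,-F)=(-1)^d(1-N).
$$
Since $\deg\chi\le d$, the values at $0,\ldots,-d$ determine it:
$$
\chi(j)=\binom{j+d-1}{d-1}\cdot\frac{d+(2-N)j}{d}.
$$
Therefore $\chi(1)=d+2-N$ and $M^d=2-N$. By \eqref{classes}, we have
$L^d=M^d+\sum 1/m_i$. The last statements follow from $L^d>0$.
\end{proof}

Let $W\subset E$ be a subvariety of dimension $e\ge1$, with proper
transform $W'\subset T$. Set $\deg W=L^e\cdot W$, and let $\nu_i(W)$
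be the multiplicity at the origin of the preimage of $W$ in the local
cover at $p_i$. Then $\nu_i(W)=M^{e-1}\cdot F_i\cdot W'$. Since
$\pi^*L$ is trivial on $F$, we have
$\deg W=\pi^*L\cdot M^{e-1}\cdot W'$, that is
\begin{equation}\label{degree}
\deg W=M^e\cdot W'+\sum_i\frac{\nu_i(W)}{m_i}.
\end{equation}
The maximal ideal of $p_i$ generates $\cO_T(-F_i)$. So if $W$ is a
smooth curve through $p_i$, then $\nu_i(W)=1$.

\section{Linear sections}

\begin{prop}\label{ladder}
There is a regular sequence $z_1,\ldots,z_{d-1}\in R_1$ such that
$R/(z_1,\ldots,z_{d-1})$ is a domain.
\end{prop}

We begin with three remarks, in which $k\le d-1$.

\begin{itemize}
\item[(A)] Let $\Lambda\subset R_1$ be a nonzero subspace, and let
$z_1,\ldots,z_k\in\Lambda$ be general. Set $Z_0=E$. Let $Z_j$ be
obtained from the cycle $Z_{j-1}\cdot(z_j=0)$ by discarding the
components in the base locus of $\Lambda$. By Bertini's theorem, $Z_k$
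is reduced, and each of its components meets any dense open set fixed
in advance. We have $\deg Z_k\le L^d$. If equality holds, nothing was
discarded, so $\Supp Z_k=(z_1=\cdots=z_k=0)$.

\item[(B)] Linear forms $z_1,\ldots,z_k$ whose common zero locus has
codimension $k$ are a regular sequence, by Lemma~\ref{ring}. The ring
$R/(z_1,\ldots,z_k)$ is then Cohen--Macaulay, and its cycle has degree
$L^d$. The ring is reduced if the cycle is reduced, and a domain if the
cycle is also irreducible.

\item[(C)] For $k=d-1$, the quotient $\Sigma$ in (B) has canonical
module $\Sigma(-1)$. So the curve $C=\Proj\Sigma$ has $H^1(\cO_C)=0$.
Each irreducible component of $C$, with its reduced structure, is
therefore a smooth rational curve.
\end{itemize}

\begin{lem}\label{positive}
Let $N\in\{1,2\}$. There is a dense open set $U\subset T\setminus F$
such that every irreducible curve $\Gamma$ meeting $U$ satisfies
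$M\cdot\Gamma\ge0$. If equality holds, then $N=2$ and $\Gamma$ meets
both $F_1$ and $F_2$.
\end{lem}

\begin{proof}
Let $j$ be divisible by all the $m_i$. Vanishing to order $j$ on the
local cover at $p_i$ imposes at most
$j^d/(m_i\,d!)+O(j^{d-1})$ conditions on $R_j$. Since $L^d>1/m_i$ by
Proposition~\ref{RR}, the class $B_i=\pi^*L-F_i/m_i$ is big. Choose $U$
disjoint from $F$ and from a member of $|M|$, and so small that each
$B_i$ is positive on the curves meeting $U$. If $\Gamma$ meets no
component of $F$ other than $F_i$, then
$M\cdot\Gamma=B_i\cdot\Gamma>0$.
\end{proof}

Let $\rho_i\colon R_1\to H^0(F_i,\cO(1))\simeq\bC^d$ be the
restriction map. It takes a linear form to its linear term on the local
cover at $p_i$.

\begin{lem}\label{dominant}
Let $N\in\{1,2\}$, and assume that $\rho_1$ is not injective. Then the
rational map $\varphi\colon T\dashrightarrow\bP^{d+1-N}$ defined by
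$|M|$ is dominant.
\end{lem}

\begin{proof}
The system $|M-F_1|$ is not empty. Remove one of its members from the
set $U$ of Lemma~\ref{positive}. Then
$M\cdot\Gamma\ge F_1\cdot\Gamma$ for the curves meeting $U$, and
therefore
\begin{equation}\label{one}
M\cdot\Gamma\ge1\quad
\text{for every irreducible curve $\Gamma$ meeting $U$.}
\end{equation}

Suppose that the closure $B$ of the image of $\varphi$ has dimension
$k<d+1-N$. Then $1\le k\le d-1$. Also $\deg B\ge2$, since $B$ lies in no
hyperplane. Shrink $U$ so that $\varphi$ is a smooth morphism from $U$
to the smooth locus of $B$. For $x\in U$, let $G_x\subset T$ be the
closure of the component through $x$ of the fibre of $\varphi|_U$. We
claim that $G_x\cap F=\emptyset$.

By \eqref{classes}, the canonical class of the normalization of $T$
has negative product with $(\pi^*L)^{d-1}$, hence with the $(d-1)$-st
power of a nearby ample class. So $T$ is uniruled~\cite{MM}. Let $\ell$
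and $D\ni x$ be as in Lemma~\ref{curves}. Then
$$
d\,(M\cdot\ell)+F\cdot\ell-1\le\dim D\le d.
$$
Together with \eqref{one}, this gives $M\cdot\ell=1$. A hyperplane
tangent to $B$ at $\varphi(x)$ defines a nonzero section $s$ of $M$
with a double zero at $x$. It vanishes on every irreducible curve of
$M$-degree one through $x$, hence on $D$. So $D\ne T$, and the
inequality above gives $\dim D=d-1$ and $F\cdot\ell=0$. In particular
$D\cap F=\emptyset$.

Since $s$ vanishes on $D$, the image of $D\cap U$ has dimension at most
$k-1$. The fibre of $\varphi|_{D\cap U}$ through $x$ thus has dimension
at least $d-k=\dim G_x$ at $x$. Hence $G_x\subset D$, which proves the
claim.

By \eqref{degree}, the degree of $\pi(G_x)$ is a positive integer. The
cycle $Z_k$ of (A), for $\Lambda=R_1$, consists of at least $\deg B$
such varieties. So $L^d\ge2$, which contradicts Proposition~\ref{RR}.
\end{proof}

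\begin{lem}\label{surjective}
If $N\in\{1,2\}$, then every $\rho_i$ is surjective.
\end{lem}

\begin{proof}
Let $N=2$, so that $\dim R_1=d$. Suppose that $\rho_1$, say, is not
injective. By Lemma~\ref{dominant}, the curve $Z=Z_{d-1}$ associated
with $\Lambda=R_1$ is not empty. By \eqref{degree} and \eqref{one},
$$
1+\frac{\nu_1(Z)}{m_1}\le\deg Z\le L^d=\frac1{m_1}+\frac1{m_2}\le1.
$$
So $p_1\notin Z$, and by (A) the curve $Z$ is the whole zero locus of
$d-1$ linear forms. This is absurd, since linear forms vanish at $p_1$.

Let $N=1$. Then $\dim R_1=d+1$, so $\rho_1$ is not injective and
Lemma~\ref{dominant} applies. Choose a nonzero $s_0\in H^0(T,M)$ with
the largest order of vanishing along $F$. Complete it in any way to a
basis $s_0,\ldots,s_d$, and let $e_j$ be the order of $s_j$ along $F$.
By the natural map $\Omega^d_T\to\omega_T$, the Wronskian
$$
\sum_j(-1)^js_j\,ds_0\wedge\cdots\wedge\widehat{ds_j}\wedge\cdots
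\wedge ds_d
=s_0\cdots s_d\bigwedge_{j=1}^d d\log\frac{s_j}{s_0}
$$
defines a section of $K_T+(d+1)M\sim M-F$. It is nonzero because
$\varphi$ is dominant. Its order along $F$ is at least $\sum e_j-1$,
since a logarithmic form has at most a simple pole. So $M$ has a
nonzero section of order at least $\sum e_j$ along $F$. By the choice
of $s_0$, we get $e_1=\cdots=e_d=0$. As the completion of the basis was
arbitrary, $\ker\rho_1=\bC s_0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{ladder}]
Assume first that $N=0$. Then $L$ is Cartier, $L^d=2$ and
$h^0(L)=d+2$. Such a polarized variety is a quadric
hypersurface~\cite{KO,Fu}. It is integral, so its general plane section
is a smooth conic.

Assume that $N\in\{1,2\}$. By Lemma~\ref{surjective}, there is a
$d$-dimensional subspace $\Lambda\subset R_1$ on which each $\rho_i$ is
bijective. On $T$, a general choice of $d-1$ elements of $\Lambda$ cuts
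out, near $F_i$, a curve transversal to $F_i$ and outside the base
locus. So the curve $Z=Z_{d-1}$ passes through every $p_i$. By
Lemma~\ref{positive} and \eqref{degree},
$$
\deg Z=M\cdot Z'+\sum_i\frac{\nu_i(Z)}{m_i}
\ge2-N+\sum_i\frac1{m_i}=L^d.
$$
By (A), equality holds and $Z$ is the whole zero locus. Moreover,
$M\cdot Z'=2-N$ and $\nu_i(Z)=1$. If $N=1$, each component of $Z'$ has
positive $M$-degree. If $N=2$, each has $M$-degree zero, hence meets
$F_1$. In both cases $Z$ is irreducible, and we conclude by (B).

Assume finally that $N=3$. Let $z_1,\ldots,z_{d-1}$ be a general basis
of $R_1$, and set $R^{(k)}=R/(z_1,\ldots,z_k)$ and $V_k=\Proj R^{(k)}$.
If $R^{(k-1)}$ is a domain, then $z_k$ is not a zero divisor in it,
because $z_k$ is nonzero in $R^{(k-1)}_1$.

Let $l$ be the least common multiple of the $m_i$. By \eqref{degree},
every subvariety of positive dimension has degree in $\frac1l\Z$. For
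the four kinds of triples in Proposition~\ref{RR}, the degree $L^d$ is
$\frac1m,\frac16,\frac1{12},\frac1{30}$, respectively. So $L^d=1/l$,
unless the triple is $(2,2,m)$ with $m$ odd. If $L^d=1/l$, every
effective cycle of positive dimension and degree $L^d$ is reduced and
irreducible. Then all the $R^{(k)}$ are domains, by (B) and induction.

There remains the triple $(2,2,m)$ with $m\ge3$ odd. Here $L^d=1/m$ and
$l=2m$. We first show that $z_1,\ldots,z_{d-1}$ is a regular sequence.
This is clear if $R^{(k)}$ is a domain for every $k\le d-2$. Otherwise,
take the least $k\le d-2$ for which it is not, and set $e=d-k\ge2$.

The space $R^{(k-1)}_1$ has dimension $e\ge2$. So the moving part of the
general member $V_k$ of the linear system it defines is nonzero and
reduced. Therefore $V_k=W_1+W_2$, with distinct components of dimension
$e$ and degree $1/(2m)$, and $R^{(k)}$ is reduced. By Bertini's
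irreducibility theorem, either one of these components is fixed, or the
system maps $V_{k-1}$ to a curve and contracts both. In either case, the
restrictions of linear forms to one of the components span a space of
dimension at most one. Since $\dim R^{(k)}_1=e-1$, there are two
possibilities:
\begin{itemize}
\item[a)] $e=2$, and $z_{d-1}$ vanishes on neither component. The
sequence is then regular.
\item[b)] Some linear form $z$ vanishes on exactly one component, say
on $W_1$.
\end{itemize}

We exclude b). The divisor of $z$ on $W_2$ has the least possible degree
$1/(2m)$. So it is a prime divisor $\Gamma$, and $z$ generates the
maximal ideal of $\cO_{W_2,\Gamma}$. The Cohen--Macaulay ring $R^{(k)}$
is connected in codimension one~\cite{Ha}, so $W_1\cap W_2=\Gamma$ as
sets. The ideal of $W_1$ in $V_k$ embeds in $\cO_{W_2}$ as the ideal of
$W_1\cap W_2$, and it contains $z$. Hence $z$ generates it in
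codimension one. On the local covers at $p_1$ and $p_2$, linear forms
are odd. By Lemma~\ref{parity}, $\nu_1(W_2)$ and $\nu_2(W_2)$ are even.
Then \eqref{degree} gives $\deg W_2\in\frac1m\Z$, a contradiction.

So the sequence is regular, and $C=V_{d-1}$ is a curve of degree $1/m$.
If its cycle were reducible or non-reduced, it would have a component
$\Gamma$ of degree $1/(2m)$. By \eqref{degree}, this would give
$2\nu_3(\Gamma)\equiv1\pmod m$. But $\Gamma$ is smooth by (C), so
$\nu_3(\Gamma)$ is $0$ or $1$. This contradiction and (B) complete the
proof.
\end{proof}

\section{Compound Du Val points}

\begin{lem}\label{surface}
The ring $\Sigma=R/(z_1,\ldots,z_{d-1})$ of Proposition~\ref{ladder} is
isomorphic, as a graded ring, to $\bC[x_1,x_2,x_3]/(g)$. Here $g$ and the
weights are taken from the row with signature $(m_1,\ldots,m_N)$,
completed by entries $1$ if $N<2$.
\end{lem}

\begin{proof}
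By (C), the integral curve $C=\Proj\Sigma$ is isomorphic to $\bP^1$. It
contains every $p_i$, so $\nu_i(C)=1$. Thus the reduced curve defined by
the $z_j$ on the local cover at $p_i$ is smooth. It follows that
$\Spec\Sigma$ is smooth outside its vertex. Being Cohen--Macaulay, it is
normal.

The quotient of the punctured cone by $\bC^*$ is a smooth orbifold curve
$\cC$, with isotropy of order $m_i$ at $p_i$ and none elsewhere. By
adjunction, $\cO_\cC(1)\simeq\omega_\cC^{-1}$. Therefore
$$
\Sigma\simeq\bigoplus_{j\ge0}H^0\Big(\bP^1,\Big\lfloor
-j\Big(K_{\bP^1}+\sum_i\Big(1-\frac1{m_i}\Big)p_i\Big)\Big\rfloor\Big).
$$
If $N\le2$, write $(a,b)$ for the completed signature, and place the two
points at $0$ and $\infty$. The ring is then spanned by the monomials
$u^it^j$ with $-j/b\le i\le j/a$. It is generated by $ut^a$, $u^{-1}t^b$
and $t$, with one relation of type $A_{a+b-1}$.

If $N=3$, then $\cC=[\bP^1/H]$ for a dihedral, tetrahedral, octahedral or
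icosahedral group $H$. So $\Sigma$ is the ring of invariants of the
corresponding binary group in $SL_2(\bC)$, with all degrees halved. The
table lists Klein's presentations of these rings (see \cite{Sl}).
\end{proof}

\begin{proof}[Proof of the Main Theorem]
(i) $\Rightarrow$ (ii): Note that $d-1=n-2$. By Lemma~\ref{surface}, the
ring $R$ is generated by $z_1,\ldots,z_{n-2}$ and homogeneous lifts of
$x_1,x_2,x_3$. Lift these generators to $\cO_{X,P}$. The filtration
$(\fa_j)$ has a finitely generated Rees algebra, so it defines the same
topology as the maximal ideal. We obtain a surjection
$$
\bC[[x,z]]\to\widehat{\cO}_{X,P}
$$
which maps the weight filtration onto the filtration by the $\fa_j$. The
target is a normal domain of dimension $n$, so the kernel is a principal
ideal $(f)$. If $G$ is the initial form of $f$, then $R=\bC[x,z]/(G)$.
Reducing modulo the $z_i$, we see that $G(x,0)$ is a nonzero constant
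multiple of $g$. Rescaling $f$ gives (ii). Moreover,
$Y=\Proj_X\bigoplus_j\fa_j$ is the weighted blow-up, and the statement on
the indices is part of Lemma~\ref{surface}.

(ii) $\Rightarrow$ (i): The section $z=0$ of $X$ has equation $g$ plus
terms of higher weight, so it is a Du Val point~\cite{AGV}. Thus $X$ is
canonical. Precise inversion of adjunction for local complete
intersections~\cite{EM}, applied $n-2$ times, gives $a(P;X)\ge n-1$. The
cone $(G=0)$ is canonical for the same reason.

Let $w$ denote the weights of $x$, and let
$$
\mathcal X=(t^{-h}f(t^wx,tz)=0).
$$
The weighted blow-up $Y$ is the quotient of
$\mathcal X\setminus(x=z=0)$ by $\bC^*$, acting on $(x,z,t)$ with weights
$(w,1,-1)$. Its exceptional divisor $E$ is the image of the fibre $t=0$,
which is the cone $(G=0)$. By inversion of adjunction, $\mathcal X$ is log
terminal near this fibre, and so is $Y$.

Where the action is free, $Y$ is a local complete intersection and $E$ is
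Cartier. This includes the general point of $E$. Nontrivial stabilizers
occur only along $(z=t=0)$. This locus is the punctured surface $(g=0)$,
which is smooth, so $\mathcal X$ and the divisor $(t=0)$ are smooth along
it. The stabilizers act faithfully on $t$. Hence the blow-up is cyclic.
In every row of the table $w_1+w_2+w_3=h+1$, and so
$$
a(E;X)=w_1+w_2+w_3+(n-2)-h=n-1. \qedhere
$$
\end{proof}

\begin{rem}\label{scope}
Every compound Du Val point can be written as
$g(x)+\sum z_ig_i(x,z)=0$, and it satisfies (ii) after the base change
$z_i\mapsto z_i^h$. It need not satisfy (ii) itself. Every Du Val section
of $x_1^2+x_2^3+x_3^5+z^7$ has type $E_8$. Its Milnor number is $48$,
whereas (ii) would force it to be at least $8\cdot29$. So a proof of the
general expectation must also deal with extractions which are not cyclic.
\end{rem}

\begin{rem}
For the value $n-2$, the same hypothesis does not bound the embedding
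dimension. The isolated fourfold quotient singularity
$\frac1r(1,-1,1,-1)$ has minimal log discrepancy $2$, computed by the
cyclic blow-up with weights $\frac1r(1,r-1,1,r-1)$. Its embedding
dimension is $2r+6$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Am99} F. Ambro, {\em On minimal log discrepancies},
Math. Res. Lett. {\bf 6} (1999), 573--580.

\bibitem{Am03} F. Ambro, {\em Inversion of adjunction for
non-degenerate hypersurfaces}, Manuscripta Math. {\bf 111} (2003),
43--49.

\bibitem{AT} M. Andreatta, L. Tasin, {\em Fano--Mori contractions of
high length on projective varieties with terminal singularities},
Bull. Lond. Math. Soc. {\bf 46} (2014), 185--196.

\bibitem{AGV} V.I. Arnold, S.M. Gusein-Zade, A.N. Varchenko,
{\em Singularities of differentiable maps, Vol. I}, Birkh\"auser, 1985.

\bibitem{dFD} T. de Fernex, R. Docampo, {\em Jacobian discrepancies and
rational singularities}, J. Eur. Math. Soc. {\bf 16} (2014), 165--199.

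\bibitem{EM} L. Ein, M. Musta\c{t}\u{a}, {\em Inversion of adjunction
for local complete intersection varieties}, Amer. J. Math. {\bf 126}
(2004), 1355--1365.

\bibitem{EMY} L. Ein, M. Musta\c{t}\u{a}, T. Yasuda, {\em Jet schemes,
log discrepancies and inversion of adjunction}, Invent. Math. {\bf 153}
(2003), 519--535.

\bibitem{Fu} T. Fujita, {\em Classification theories of polarized
varieties}, London Math. Soc. Lecture Note Ser. {\bf 155}, Cambridge
Univ. Press, 1990.

\bibitem{Ha} R. Hartshorne, {\em Complete intersections and
connectedness}, Amer. J. Math. {\bf 84} (1962), 497--508.

\bibitem{IR} S. Ishii, A.J. Reguera, {\em Singularities with the highest
Mather minimal log discrepancy}, Math. Z. {\bf 275} (2013), 1255--1274.

\bibitem{Ka} M. Kawakita, {\em Towards boundedness of minimal log
discrepancies by the Riemann--Roch theorem}, Amer. J. Math. {\bf 133}
(2011), 1299--1311.

\bibitem{Kaw} Y. Kawamata, {\em The minimal discrepancy coefficients of
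terminal singularities in dimension 3}, appendix to V.V. Shokurov,
{\em 3-fold log flips}, Russian Acad. Sci. Izv. Math. {\bf 40} (1993),
95--202.

\bibitem{KO} S. Kobayashi, T. Ochiai, {\em Characterizations of complex
projective spaces and hyperquadrics}, J. Math. Kyoto Univ. {\bf 13}
(1973), 31--47.

\bibitem{Ko} J. Koll\'ar, {\em Rational curves on algebraic varieties},
Springer, 1996.

\bibitem{KM} J. Koll\'ar, S. Mori, {\em Birational geometry of algebraic
varieties}, Cambridge Univ. Press, 1998.

\bibitem{La} A. Landi, {\em Minimal log discrepancies are lower
semicontinuous and bounded}, arXiv:2611.30971.

\bibitem{LZ} C. Li, Z. Zhou, {\em Minimal log discrepancy and orbifold
curves}, preprint, 2025.

\bibitem{Ma} D. Markushevich, {\em Minimal discrepancy for a terminal cDV
singularity is 1}, J. Math. Sci. Univ. Tokyo {\bf 3} (1996), 445--456.

\bibitem{MM} Y. Miyaoka, S. Mori, {\em A numerical criterion for
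uniruledness}, Ann. of Math. {\bf 124} (1986), 65--69.

\bibitem{Re} M. Reid, {\em Minimal models of canonical 3-folds},
Adv. Stud. Pure Math. {\bf 1} (1983), 131--180.

\bibitem{Sh} V.V. Shokurov, {\em Problems about Fano varieties}, in
Birational geometry of algebraic varieties: open problems (Katata, 1988),
30--32.

\bibitem{Sl} P. Slodowy, {\em Simple singularities and simple algebraic
groups}, Lecture Notes in Math. {\bf 815}, Springer, 1980.

\bibitem{PIA} {\em Lower semi-continuity of minimal log discrepancies
implies precise inversion of adjunction for dlt pairs}, preprint,
arXiv:2612.20564.

\end{thebibliography}

\end{document}
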